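# Identification and estimation of survivor average causal effects without principal ignorability in multi-arm clinical trials

Claude

*Autonomous unpublished manuscript*

## Abstract

When outcomes are truncated by death, the survivors in each arm of a trial are a mixture of latent principal strata. Survivor average causal effects are usually identified through principal ignorability, an excluded covariate, or a parametric outcome model. In this article, we show that none of these is needed if covariates leave the standardized shape of the outcome distribution unchanged within each stratum. Every stratum may have its own arbitrary mean function, arbitrary scale function, and unknown smooth error law. Under monotonicity, we prove that all survivor effects are identified throughout this model if and only if the arm-specific survival probabilities satisfy no linear relation with positive probability. This condition concerns only the observed data, and one continuous prognostic covariate can supply it for any number of arms. For homoscedastic errors, we show that finitely many moments suffice. We then construct an estimator that converges uniformly without separation of the strata, and a debiased estimator that is root-$n$ normal at regular laws. We also give conditions under which monotonicity can be dropped along with principal ignorability.

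*Keywords:* Causal inference; Finite mixtures; Multiple treatments; Nonparametric identification; Principal ignorability; Principal stratification.

## 1 Introduction

A non-mortality outcome is undefined for a trial participant who dies before it is measured. Because treatment can change who survives, comparing the observed survivors across arms does not estimate a causal effect. Principal stratification (Frangakis and Rubin, 2002) compares treatments among those who would survive under each of them, which defines the survivor average causal effect (SACE). Stratum membership is latent, so randomization alone yields only bounds (Zhang and Rubin, 2003).

Point identification has mainly followed three routes, summarized in Table 1. The first fits a mixture with normal errors (Elliott et al., 2006; Zhang et al., 2009; Chen et al., 2024), which leaves open whether the data or normality separates the strata. The second assumes a covariate that predicts the stratum but is excluded from the outcome law, or a linear outcome model (Ding et al., 2011; Wang et al., 2017; Luo et al., 2023). The third assumes principal ignorability, under which all surviving strata share one regression function (Ding and Lu, 2017; Jiang et al., 2022). Tong et al. (2024) developed doubly robust estimators along this route for multi-arm trials. They treat violations of principal ignorability and monotonicity one at a time, through sensitivity functions that the analyst must supply. For two arms, Chen et al. (2026) and Park et al. (2026) instead bound the violation and obtain sharp intervals.

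**Table 1.** Approaches to the SACE.

| | Stratum regression functions | Error laws | Conclusion |
|---|---|---|---|
| Elliott et al. (2006) | Parametric | Normal | Model-based estimate |
| Luo et al. (2023) | Free of an instrument, or linear | Unspecified | Point identification |
| Tong et al. (2024) | Equal, or with known ratios | Unspecified | Point identification |
| Chen et al. (2026); Park et al. (2026) | Bounded departure from equality | Unspecified | Bounds |
| This article | Unrestricted | Unknown shape, unrestricted scale | Necessary and sufficient condition for point identification |

The closest mathematical work concerns mixtures of regressions. Kitamura and Laage (2018) showed that errors independent of the covariates can identify a nonparametric mixture, and we borrow this idea. Their results use non-parallel regression functions and regularity conditions on transforms of the errors; see also Ma et al. (2021) and Aragam and Yang (2023). Non-parallelism is a condition on latent quantities. It fails under principal ignorability and under every constant additive departure from it. Henry et al. (2014) exploit variation in the mixing weights, but through a covariate excluded from the components.

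In this article, we show that variation in the weights suffices even when the same covariates shift and rescale every component arbitrarily. Under monotonicity the weights are observable, and Theorem 1 states exactly how much they must vary. Within this model, the sensitivity functions for principal ignorability are therefore determined by the observed law, and normality is not needed to identify the mixture.

Section 2 gives the setup, and Section 3 develops identification and estimation. Section 4 removes monotonicity, Section 5 covers other designs, and Section 6 discusses limitations. Proofs are in the Supplementary Material.

## 2 Notation, estimands, and structural assumptions

We observe $n$ independent copies of $(X,Z,S,SY)$. Here $X$ is a vector of baseline covariates, $Z\in\{1,\ldots,J\}$ is the arm with $J\ge2$, $S$ indicates survival, and $Y$ is a real outcome defined when $S=1$. The potential values $S(z)$ and $Y(z)$ satisfy $S=S(Z)$ and $Y=Y(Z)$. Assignment is independent of $X$ and of all potential values, with known probabilities $\pi_z>0$.

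The principal stratum is $G=(S(1),\ldots,S(J))$. Write
$$e_g(x)=\Pr(G=g\mid X=x),\qquad p_z(x)=\Pr(S=1\mid Z=z,X=x),$$
and let $\mathcal G_z$ be the strata of positive probability that survive under $z$. Outcomes are assumed integrable among survivors. The estimands are
$$\mu_g(z)=E\{Y(z)\mid G=g\},\qquad \Delta_g(z,z')=\mu_g(z)-\mu_g(z'),\qquad g\in\mathcal G_z\cap\mathcal G_{z'}.$$

**Assumption 1** (*Monotonicity and positivity*). $S(1)\le\cdots\le S(J)$. Indexing a stratum by the number $g$ of arms under which it survives, $e_g(X)>0$ almost surely for $g=1,\ldots,J$.

Under Assumption 1, $\mathcal G_z=\{J-z+1,\ldots,J\}$ and
$$e_g(x)=p_{J-g+1}(x)-p_{J-g}(x),\qquad p_0=0. \tag{1}$$

Let $\mathcal F$ be the vector space of finite signed measures on $\mathbb R$ whose Fourier transform $\varphi$ has two properties:

- $|\varphi(t)|\le C\exp(-c|t|^a)$ for some $C,c,a>0$.
- $\varphi$ is infinitely differentiable on $(0,\infty)$, and each derivative is bounded on $[u,\infty)$ for every $u>0$.

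This class contains the normal, logistic, Gumbel and Student $t$ laws and their finite mixtures. It also contains every law with all moments finite, after convolution with an arbitrarily small normal error.

**Assumption 2** (*Shape invariance*). For each $z$ and $g\in\mathcal G_z$, the law of $Y(z)$ given $G=g$ and $X=x$ is that of
$$m_{zg}(x)+\sigma_{zg}(x)\,\varepsilon,\qquad \varepsilon\sim F_{zg}.$$
The functions $m_{zg}$ and $\sigma_{zg}>0$ are unknown and measurable, and $F_{zg}\in\mathcal F$ is an unknown probability law.

Assumption 2 imposes no relation between strata or between arms. Principal ignorability may fail by any amount, in a direction that changes with $x$. Identification will turn on the following property of the observed law.

**Condition L** (*Local linear independence*). For every nonzero $c\in\mathbb R^J$,
$$\Pr\Big\{\sum_{z=1}^J c_zp_z(X)=0\Big\}=0.$$

By (1), replacing $p_1,\ldots,p_J$ with $e_1,\ldots,e_J$ gives an equivalent condition. For two arms, it says that the survival ratio $p_1(X)/p_2(X)$ has no atoms.

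**Example 1.** Let $X=(X_1,X_2)$, where the scalar $X_1$ has a continuous distribution given $X_2$. Suppose Assumption 1 holds and $p_z(x)=\operatorname{expit}\{a_z(x_2)+b_zx_1\}$, with nonzero slopes $b_z$ of a common sign. Then Condition L holds for any $J$.

To see this, fix $x_2$. By positivity, the pairs $(a_z,b_z)$ are distinct. Among arms with $c_z\neq0$, choose one with the largest $|b_z|$. Its complex pole $(i\pi-a_z)/b_z$ is shared by no other such arm. Hence $\sum_z c_zp_z$ is a nonzero analytic function of $x_1$, and it has at most countably many zeros.

## 3 Identification and estimation

### 3.1 A necessary and sufficient condition

**Theorem 1** (*Identification without Principal Ignorability*). Fix the law of $X$ and survival probabilities compatible with Assumption 1.

(a) Suppose Condition L holds. If two models satisfying Assumptions 1 and 2 have the same observed law, then they have the same law of $Y(z)$ given $(G=g,X=x)$, for every $z$, every $g\in\mathcal G_z$ and almost every $x$. In particular, all SACEs are identified.

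(b) Suppose Condition L fails. Then there are two such models, both with $\sigma_{zg}\equiv1$, that have the same observed law and different SACEs.

Part (a) has no exceptional set of outcome parameters. The strata may coincide, cross, or be parallel, and the functions $m_{zg}$ and $\sigma_{zg}$ need not be continuous.

The proof replaces the unknown error laws by finitely supported arrays that obey exactly the same linear relations under shifts and rescalings. Two different decompositions at $x$ then force the weights to satisfy one of finitely many linear equations, which Condition L excludes. Some restriction on the error laws is necessary, as the next example shows.

**Example 2.** Let $J=2$ and $w=p_1/p_2$, and let survivor outcomes in arm 2 be uniform on $[0,1]$ at every $x$. The always-survivors could be uniform on $[0,w(x)]$ or on $[1-w(x),1]$, with the other stratum uniform on the remainder. Both are location-scale models, and they give different SACEs even when Condition L holds. The uniform law is not in $\mathcal F$.

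### 3.2 Identification from finitely many moments

With homoscedastic errors, neither smoothness nor invariance of the entire law is needed. Fix an arm $z\ge2$; arm 1 has a single surviving stratum. Put $K=z$ and $M=2K^2$. From here to the end of Section 3, let $m_g(x)=E\{Y(z)\mid G=g,X=x\}$, and let $e(x)$ and $m(x)$ be the $K$-vectors indexed by $g\in\mathcal G_z$.

**Assumption 3** (*Moment invariance*). For $g\in\mathcal G_z$ and $2\le k\le M$, the central moment $\theta_{gk}=E[\{Y(z)-m_g(X)\}^k\mid G=g,X]$ is finite and does not depend on $X$.

Set $\theta_{g0}=1$ and $\theta_{g1}=0$. The observed moments $q_j(x)=E(SY^j\mid Z=z,X=x)$ satisfy $q(x)=T\{\theta,e(x),m(x)\}$, where
$$T_j(\theta,e,m)=\sum_{g}e_g\sum_{k=0}^j\binom jk m_g^{\,j-k}\theta_{gk},\qquad j=1,\ldots,M. \tag{2}$$

**Theorem 2** (*Finite-Moment Identification*). Under Assumptions 1 and 3 and Condition L, the functions $e$ and $q$ determine $\theta$, and they determine $m$ almost everywhere. Hence $\mu_g(z)=E\{e_g(X)m_g(X)\}/E\{e_g(X)\}$ is identified.

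The models constructed for Theorem 1(b) satisfy Assumption 3 in every arm. Condition L is therefore also necessary for identifying all SACEs in this model.

### 3.3 Minimum distance estimator

Suppose all coordinates of $\theta$ and $m(x)$ lie in $(-b,b)$ for a known $b$. Define
$$U_g=\frac{\mathbf 1(Z=J-g+1)S}{\pi_{J-g+1}}-\frac{\mathbf 1(Z=J-g)S}{\pi_{J-g}},\qquad W_j=\frac{\mathbf 1(Z=z)SY^j}{\pi_z},$$
omitting the second term of $U_g$ when $g=J$. Then $E(U\mid X)=e(X)$ and $E(W\mid X)=q(X)$.

Split the sample into four equal folds, with empirical means $\mathbb P_1,\ldots,\mathbb P_4$. On the first fold, estimate $\eta=(e,q)$ by any regression method. Truncate $\hat e$ to $[0,1]^K$ and $\hat q$ to a fixed box containing all possible values of $q$. Let
$$r_n^2=E\int|\hat\eta-\eta|^2\,dP_X,\qquad \delta_n=r_n+n^{-1/2}.$$
With all minimizations over coordinates in $[-b,b]$, define
$$\mathcal L(\vartheta,x)=\min_{v}\big|\hat q(x)-T\{\vartheta,\hat e(x),v\}\big|,\qquad \hat\theta\in\arg\min_\vartheta\mathbb P_2\,\mathcal L(\vartheta,X).$$
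Let $\hat m(x)$ be a measurable minimizer in $\mathcal L(\hat\theta,x)$. The minimum distance estimator is
$$\hat\mu_g^{\rm MD}(z)=\mathbb P_4\{U_g\hat m_g(X)\}\big/\mathbb P_4U_g,$$
truncated to $[-b,b]$, and set to zero if the denominator vanishes. The strength of Condition L is measured by
$$\omega(s)=\sup_{|c|=1}\Pr\{|c^\top e(X)|\le s\}.$$

**Theorem 3** (*Uniform Convergence*). Under the conditions of Theorem 2, $\omega(s)\to0$ as $s\to0$, and
$$E|\hat\mu_g^{\rm MD}(z)-\mu_g(z)|+E|\hat\theta-\theta|+E\int|\hat m-m|\,dP_X\le C\{\delta_n^{\kappa}+\omega(C\delta_n^{\kappa})\}.$$
The exponent $\kappa>0$ depends only on $K$ and $b$. The constant $C$ does not depend on $\theta$, $m$ or the error laws.

If $r_n$ and $\omega$ decay polynomially, so does the error. The bound is uniform over outcome laws, including those at or near principal ignorability.

### 3.4 Debiased estimator and variance estimation

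Weakly separated mixtures are estimated slowly even under normality (Feller et al., 2019). For root-$n$ inference we therefore impose separation.

**Assumption 4** (*Regularity*).

(i) For $g\ne h$, the variable $m_g(X)-m_h(X)$ has no atoms.

(ii) For some $c_0>0$, almost every $x$ and all $v\in[-b,b]^K$,
$$|T\{\theta,e(x),v\}-q(x)|\ge c_0|v-m(x)|.$$

(iii) $E(|W|^2\mid X)$ is bounded.

For example, (ii) holds when the strata share their central moments, the numbers $0$ and $e_g(x)$ are uniformly separated, and so are the $m_g(x)$. In that case $T$ determines the first $M$ moments of the measure with masses $e_g$ at the points $v_g$. It also has a full-rank Vandermonde derivative at $v=m(x)$, so compactness gives (ii).

Let $A(x)=\partial_mT$ and $B(x)=\partial_\theta T$ at the true values. By (ii), $A^\top A\succeq c_0^2I$. With $\mathbf 1_g$ the $g$th coordinate vector, define
$$\Pi=I-A(A^\top A)^{-1}A^\top,\qquad \mathcal I=E(B^\top\Pi B),$$
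$$a_0=e_gA(A^\top A)^{-1}\mathbf 1_g,\qquad a=a_0-\Pi B\,\mathcal I^{-1}E(B^\top a_0),$$
$$\xi_g=U_gm_g(X)+a(X)^\top\big[W-T\{\theta,U,m(X)\}\big].$$

To estimate $a$, substitute $(\hat\theta,\hat e,\hat m)$ and replace expectations by $\mathbb P_3$. Before inverting $\hat A^\top\hat A$, raise its eigenvalues to a fixed floor in $(0,c_0^2]$. Evaluate the resulting $\hat\xi_g$ on the fourth fold, and rotate the folds so that every observation receives a value. With $\mathbb P_n$ the full-sample mean, set
$$\hat\mu_g^{\rm DB}(z)=\mathbb P_n\hat\xi_g\big/\mathbb P_nU_g.$$
This construction follows the cross-fitting scheme of Chernozhukov et al. (2018).

**Theorem 4** (*Root-$n$ Inference*). Suppose Assumptions 1, 3 and 4 and Condition L hold. Then $\mathcal I$ is nonsingular. If $r_n=o(n^{-1/4})$, then
$$\hat\mu_g^{\rm DB}(z)-\mu_g(z)=\mathbb P_n\Psi_{zg}+o_p(n^{-1/2}),\qquad \Psi_{zg}=\frac{\xi_g-\mu_g(z)U_g}{E\{e_g(X)\}},$$
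where $\Psi_{zg}$ has mean zero and finite variance.

If the conditions hold in arms $z$ and $z'$, the estimated SACE is asymptotically normal with influence function $\Psi_{zg}-\Psi_{z'g}$. The sample variance of the estimated influence function is consistent. In arm 1, the ordinary survivor mean is used.

## 4 Identification under violations of monotonicity

Without monotonicity, the weights $e_g(x)$ are unknown and an arm can contain $2^{J-1}$ surviving strata. Let $\mathcal A=\bigcup_z\mathcal G_z$, which is also unknown.

**Assumption 5** (*Distinct strata*). For $g\in\mathcal A$, the values $e_g(X)$ are almost surely positive and pairwise distinct. For each $z$ and distinct $g,h\in\mathcal G_z$, the following random pair has no atoms:
$$\left(\frac{m_{zh}(X)-m_{zg}(X)}{\sigma_{zg}(X)},\ \frac{\sigma_{zh}(X)}{\sigma_{zg}(X)}\right).$$

The second requirement is a location-scale analogue of the non-parallel condition of Kitamura and Laage (2018). Unlike Condition L, Assumption 5 concerns latent quantities.

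**Theorem 5** (*Identification without Monotonicity*). Among models satisfying Assumptions 2 and 5, the observed law determines $\mathcal A$, all principal scores, and all laws of $Y(z)$ given $(G=g,X)$ for $g\in\mathcal G_z$. Hence all SACEs are identified.

Each arm reveals its components without labels. A component's stratum is then the set of arms in which its weight appears.

## 5 Extension to observational studies and other settings

The identification proofs use only the laws of $(S,SY)$ given $(Z,X)$. Theorems 1, 2 and 5 therefore hold in observational studies with ignorable assignment given $X$ and positive propensity scores.

Theorem 1(a) can also be applied within levels of a subvector $X_2$, provided Condition L holds conditionally on $X_2$, as in Example 1. The shapes $F_{zg}$ may then depend arbitrarily on $X_2$. Thus only one covariate has to leave the shape unchanged, and that covariate may still affect every mean and scale.

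Finally, the proofs of Theorems 1(a) and 2 apply to any observed cell whose mixing weights are identified, positive, and satisfy no linear relation with positive probability. For example, they identify complier effects under monotone noncompliance without the exclusion restriction.

## 6 Discussion

Under shape invariance and monotonicity, whether the SACEs are identified throughout the model is decided by the survival probabilities alone. When Condition L holds, principal ignorability becomes a property of the observed law within this model.

Several limitations remain. Shape invariance is a substantive assumption for continuous outcomes, and it neither implies nor follows from principal ignorability. Identification is weak when relative survival is nearly constant in the covariates. Our estimation theory covers the homoscedastic monotone model only. The exponent in Theorem 3 is not explicit, and we do not claim that the estimator in Theorem 4 is efficient. High-order moments are noisy, and we have not studied finite-sample performance. Optimal rates and practical estimators for the full location-scale model remain open.

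# Supplementary Material

## S1 Two lemmas on shifts and rescalings

Let $\Gamma$ be the group of maps $\gamma(y)=m+\sigma y$ with $\sigma>0$. Let $R=\mathbb R[\Gamma]$ be its group ring, the finite formal real combinations of elements of $\Gamma$. The group acts on measures by pushforward. If $H$ has Fourier transform $\varphi(t)$, then $\gamma H$ has transform $e^{imt}\varphi(\sigma t)$. Thus $\mathcal F$ is a left $R$-module.

The use of group rings to study linear dependence among translates follows Linnell (1999) and Linnell et al. (2017). Below, $c$ and $C$ denote positive constants that may change between lines.

**Lemma 1.** If $\rho\in R$ is nonzero, $H\in\mathcal F$ and $\rho H=0$, then $H=0$.

*Proof.* Multiply $H$ by a constant so that $|\varphi|\le1$. Grouping the terms of $\rho$ by scale and rescaling $t$ gives
$$P(t)\varphi(t)+\sum_{j=1}^{k}P_j(t)\varphi(\lambda_jt)=0,\qquad 1<\lambda_1<\cdots<\lambda_k.$$
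The $P_j$ are bounded on $\mathbb R$, and $P(t)=\sum_{l=1}^N b_le^{im_lt}$ with $N\ge1$, nonzero $b_l$ and distinct real $m_l$. If $k=0$, then $\varphi$ vanishes off a discrete set, so $H=0$.

Otherwise put $\lambda=\lambda_1$ and $\Phi(u)=\sup_{t\ge u}|\varphi(t)|$. Then
$$|P(t)\varphi(t)|\le C\Phi(\lambda u)\qquad(t\ge u>0). \tag{S1}$$

Fix $u_0>0$ and an integer $\ell\ge N$. For $t\ge u\ge u_0$ and $0<h\le1$, let $Q_1(s)$ and $Q_2(s)$ be the Taylor polynomials of degree $\ell-1$ of $\varphi(t+hs)$ and $P(t+hs)$ at $s=0$. In the supremum norm on $[0,1]$, both remainders are at most $Ch^\ell$. By (S1),
$$\|Q_1Q_2\|\le C\{\Phi(\lambda u)+h^\ell\}.$$

The vector $(P(t),\ldots,P^{(N-1)}(t))$ is a fixed invertible Vandermonde matrix times $(b_le^{im_lt})_l$. Its norm is therefore bounded below uniformly in $t$, which gives $\|Q_2\|\ge ch^{N-1}$. For polynomials of bounded degree, compactness gives $\|Q_1Q_2\|\ge c\|Q_1\|\|Q_2\|$. Since $Q_1(0)=\varphi(t)$,
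$$\Phi(u)\le Ch^{1-N}\{\Phi(\lambda u)+h^\ell\}.$$
Take $h=\Phi(\lambda u)^{1/\ell}$, or let $h\to0$ if this is zero. We obtain
$$\Phi(u)\le C\Phi(\lambda u)^{\beta}\quad(u\ge u_0),\qquad\beta=1-(N-1)/\ell.$$

Let $a$ be the decay exponent of $\varphi$, and choose $\ell$ so large that $\beta\lambda^a>1$. Iterating $j$ times, with $C\ge1$, gives
$$\Phi(u_0)\le C^{j}\Phi(\lambda^ju_0)^{\beta^j}\le C^{j+1}\exp\{-cu_0^a(\beta\lambda^a)^j\}\longrightarrow0.$$
Since $u_0$ is arbitrary, $\varphi=0$ on $(0,\infty)$. Conjugate symmetry and continuity give $H=0$. ∎

**Lemma 2.** Every finitely generated submodule $\mathcal N\subset\mathcal F$ admits an injective $R$-linear map $\iota:\mathcal N\to R^k$ for some finite $k$.

*Proof.* The ring $R$ has no zero divisors. Indeed, if $\rho,\rho'\ne0$ and $H$ is a normal law, two applications of Lemma 1 give $\rho\rho'H\ne0$.

The group $\Gamma$ is solvable, hence amenable as a discrete group. By Tamari's theorem, the group algebra of an amenable group over a field satisfies the Ore condition if it has no zero divisors (see Bartholdi, 2019, Theorem A.1). The involution $\gamma\mapsto\gamma^{-1}$ gives this condition on both sides.

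We use two standard facts about such a ring (Goodearl and Warfield, 2004, Chapters 6 and 10):

- It has a division ring of fractions $D$, in which any finite set has a common right denominator.
- The kernel of $\mathcal N\to D\otimes_R\mathcal N$ consists of the elements annihilated by some nonzero member of $R$.

By Lemma 1 this kernel is zero, so $\mathcal N$ embeds in $D\otimes_R\mathcal N\cong D^k$. Multiply all coordinates on the right by a common denominator for the coordinates of the generators. This operation is injective and left $R$-linear, and it sends $\mathcal N$ into $R^k$. ∎

We regard an element of $R^k$ as a finitely supported real array on $\Gamma\times\{1,\ldots,k\}$. Multiplication by $\gamma\in\Gamma$ moves the entries of an array without changing their values.

## S2 Proof of Theorem 1

**Part (a).** The principal scores agree in the two models by (1). Fix $z$ and drop it from the subscripts. Let $\gamma_g(x)$ be the map $y\mapsto m_g(x)+\sigma_g(x)y$, and use primes for the second model. Equating the two expressions for $\Pr(Y\in\cdot\,,S=1\mid Z=z,X=x)$ gives, for almost every $x$,
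$$\sum_{g\in\mathcal G_z}e_g(x)\{\gamma_g(x)F_g-\gamma'_g(x)F'_g\}=0.$$
Apply Lemma 2 to the module generated by all the $F_g$ and $F'_g$. The arrays $\nu_g=\iota F_g$ and $\nu'_g=\iota F'_g$ do not depend on $x$, and
$$\sum_{g\in\mathcal G_z}e_g(x)\{\gamma_g(x)\nu_g-\gamma'_g(x)\nu'_g\}=0. \tag{S2}$$

Let $\mathcal V$ be the finite set of values taken by the $\nu_g$ and $\nu_g'$, including zero. Evaluating (S2) at any position gives $\sum_gc_ge_g(x)=0$, where each $c_g$ belongs to $\mathcal V-\mathcal V$.

Only finitely many such vectors $c$ exist. By Condition L, for almost every $x$ none of the nonzero ones satisfies this equation. At such an $x$, each bracket in (S2) vanishes at every position. Injectivity of $\iota$ gives $\gamma_g(x)F_g=\gamma'_g(x)F'_g$ for every $g$. Integrating the conditional means against $e_g(x)\,dP_X(x)/E\{e_g(X)\}$ identifies $\mu_g(z)$.

**Part (b).** Choose $c\ne0$ such that $\mathcal B=\{x:\sum_{g=1}^Jc_ge_g(x)=0\}$ has positive probability. Let $s_h(t)=\sin(c_ht)/(c_ht)$, with $s_h=1$ if $c_h=0$. This is the characteristic function of the uniform law on $[-|c_h|,|c_h|]$.

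In arm $J$, let $F_g$ have characteristic function
$$\varphi_g(t)=e^{-t^2/2}\prod_{h\ne g}s_h(t).$$
These laws lie in $\mathcal F$, and they have mean zero and all moments. Define two models by $\sigma_g\equiv1$ and $m_g^\pm(x)=\pm c_g\mathbf 1(x\in\mathcal B)$. In all other arms, let the outcomes be standard normal in both models.

The models agree outside $\mathcal B$. On $\mathcal B$, the Fourier transforms of their survivor laws in arm $J$ differ by
$$\sum_ge_g(x)\,2i\sin(c_gt)\varphi_g(t)=2it\,e^{-t^2/2}\prod_hs_h(t)\sum_gc_ge_g(x)=0.$$
So the observed laws are equal.

By positivity, $c$ has at least two nonzero entries, and hence $c_g\ne0$ for some $g\ge2$. This stratum survives under arms $J-1$ and $J$. The two models give
$$\Delta_g(J,J-1)=\pm c_g\Pr(X\in\mathcal B\mid G=g)\ne0.\qquad∎$$

## S3 Proof of Theorem 2

Let $\phi_g(t)=\sum_{k=0}^M\theta_{gk}t^k/k!$, so that $\phi_g(t)=1+O(t^2)$. With $T_0=\sum_ge_g$, definition (2) reads
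$$\sum_{j=0}^MT_j\frac{t^j}{j!}\equiv\sum_ge_g\exp(tm_g)\phi_g(t)\pmod{t^{M+1}}. \tag{S3}$$
The next lemma uses the classical device of bounding an order of vanishing by a Wronskian, as in Brownawell and Masser (1986).

**Lemma 3.** Let $v_a$ and $\lambda_a$, for $a=1,\ldots,r$ with $r\le2K$, be real-analytic functions on $\mathbb R$. Put two indices in the same class when their $\lambda$'s differ by a constant. Suppose the $v_a$ within each class are linearly independent. Suppose also that power series $c_a(t)$ satisfy
$$\sum_av_a(u)\exp\{t\lambda_a(u)\}c_a(t)\equiv0\pmod{t^{M+1}}\quad\text{for all }u.$$
Then every $c_a\equiv0\pmod{t^2}$. If the entire family $(v_a)$ is linearly independent, then every $c_a\equiv0\pmod{t^{M+1}}$.

*Proof.* By analyticity, there is a point $u_0$ at which each class of $v_a$'s has a nonzero Wronskian and different classes have different derivatives $\lambda_a'(u_0)$. Define the $r\times r$ matrix
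$$\mathsf W_{ja}(t)=\partial_u^j\Big[v_a(u)\exp\{t(\lambda_a(u)-\lambda_a(u_0))\}\Big]_{u=u_0},\qquad j=0,\ldots,r-1.$$
Its determinant is a polynomial in $t$ of degree at most $r(r-1)/2$.

We claim that this polynomial is nonzero. Within each class, make a constant invertible change of basis so that the $v_a$ take the form $(u-u_0)^l\{1+O(u-u_0)\}$, for $l=0,1,\ldots$. Substitute $u=u_0+s/t$ and multiply the corresponding bracket by $t^l$. As $t\to\infty$, it converges to $s^l\exp\{\lambda_a'(u_0)s\}$, together with all its derivatives at $s=0$. These limits form a fundamental system for a linear differential equation of order $r$ with constant coefficients. Their Wronskian is therefore nonzero, which proves the claim.

Now differentiate the assumed congruence $j=0,\ldots,r-1$ times at $u_0$, and multiply by the adjugate of $\mathsf W$. Since $\exp\{t\lambda_a(u_0)\}$ is an invertible power series,
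$$\det\mathsf W(t)\,c_a(t)\equiv0\pmod{t^{M+1}}.$$
Thus $c_a$ vanishes to order at least $M+1-K(2K-1)=K+1\ge2$.

For the last assertion, suppose the lowest power of $t$ occurring in any $c_a$ is at most $M$. Its coefficient in the congruence would be a nontrivial linear relation among the $v_a$. ∎

We also use analytic cell decomposition (van den Dries and Miller, 1996), in the following form. For a semialgebraic family of sets, there is an integer $N$ such that each member is a union of at most $N$ cells. Each cell is the image of some $\mathbb R^k$ under a real-analytic map. By polynomial interpolation in $\mathbb R^k$, any finitely many points of a cell lie on an analytic curve from $\mathbb R$ into that cell.

**Lemma 4.** There is an integer $N=N(K)$ with the following property. For any $\theta$ and $\theta'$, the set
$$\{e\in\mathbb R^K:\ T(\theta,e,m)=T(\theta',e,m')\text{ for some }m,m'\text{ with }(\theta,m)\ne(\theta',m')\}$$
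is covered by $N$ hyperplanes through the origin.

*Proof.* The triples $(e,m,m')$ in question form a semialgebraic family indexed by $(\theta,\theta')$. It suffices to show that the $e$-coordinates of a cell cannot span $\mathbb R^K$.

Suppose they do. Choose an analytic curve in the cell through $K$ points with independent $e$-coordinates. Along this curve the functions $e_g(u)$ are linearly independent. By (S3), with $\phi_g'$ denoting the polynomial built from $\theta'$,
$$\sum_ge_g(u)\big[\exp\{tm_g(u)\}\phi_g(t)-\exp\{tm'_g(u)\}\phi'_g(t)\big]\equiv0\pmod{t^{M+1}}.$$
Whenever $m'_g(u)-m_g(u)$ equals a constant $d_g$, merge the two terms for $g$ into one, with series $\phi_g-\exp(td_g)\phi'_g$. Each $e_g$ now appears at most once in each class, so Lemma 3 applies.

An unmerged term has a series with constant coefficient $\pm1$, which Lemma 3 excludes. Hence all terms are merged. The last assertion of Lemma 3 then gives $\phi_g\equiv\exp(td_g)\phi'_g\pmod{t^{M+1}}$. The coefficient of $t$ gives $d_g=0$, and the remaining coefficients give $\theta=\theta'$. This contradicts $(\theta,m)\ne(\theta',m')$. ∎

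By Condition L, $e(X)$ almost surely avoids these hyperplanes. Theorem 2 follows. ∎

## S4 Proof of Theorem 3

*Step 1: the modulus $\omega$.* Suppose $\omega(s)\not\to0$. Then there are unit vectors $c_j\to c$ and numbers $s_j\to0$ for which $\Pr\{|c_j^\top e(X)|\le s_j\}$ is bounded away from zero. Since $|e(X)|\le1$, this implies $\Pr\{c^\top e(X)=0\}>0$, contradicting Condition L.

*Step 2: the fitted moments.* Put
$$d(x)=|T\{\hat\theta,e(x),\hat m(x)\}-q(x)|.$$
Since $T$ is Lipschitz on the parameter box,
$$\mathcal L(\theta,x)\le C|\hat\eta(x)-\eta(x)|,\qquad d(x)\le\mathcal L(\hat\theta,x)+C|\hat\eta(x)-\eta(x)|. \tag{S4}$$
Given the first fold, the functions $\mathcal L(\vartheta,\cdot)$ are uniformly bounded and Lipschitz in the finite-dimensional parameter $\vartheta$. Hence $E\sup_\vartheta|(\mathbb P_2-P_X)\mathcal L(\vartheta,\cdot)|\le Cn^{-1/2}$ (van der Vaart, 2000, Example 19.7 and Corollary 19.35). The definition of $\hat\theta$ and (S4) now give
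$$E\int d\,dP_X\le C\delta_n. \tag{S5}$$

*Step 3: a quantitative form of Lemma 4.* Let $\ell=N(K-1)+1$. Consider tuples $\{\theta,\theta',(e^i,m^i,m'^i)_{i\le\ell}\}$, with $e^i\in[0,1]^K$ and all other coordinates in $[-b,b]$. Define
$$f_1=\max_i|T(\theta,e^i,m^i)-T(\theta',e^i,m'^i)|,$$
$$f_2=\min_i\{|\theta-\theta'|+|m^i-m'^i|\}\times\min_{|I|=K}|\det(e^i:i\in I)|.$$

Suppose $f_1=0$ and the first factor of $f_2$ is positive. Lemma 4 and the pigeonhole principle then place $K$ of the $e^i$ in one hyperplane. Thus $f_1=0$ implies $f_2=0$.

Both functions are continuous and semialgebraic on a compact semialgebraic set. For such functions, the Łojasiewicz inequality (Bochnak et al., 1998, Corollary 2.6.7) turns this implication into
$$f_2\le C_1f_1^\beta\qquad\text{for some }C_1>0\text{ and }\beta\in(0,1].$$

*Step 4: integration over covariates.* Let $h(x)=|\hat\theta-\theta|+|\hat m(x)-m(x)|$. For $\epsilon,\tau>0$, define
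$$\mathcal E=\{x:d(x)\le\epsilon,\ h(x)\ge\tau\},\qquad s=(2C_1\epsilon^\beta/\tau)^{1/K}.$$
We claim that $P_X(\mathcal E)\le2^\ell\omega(s)$.

Suppose not. Choose $x_1,\ldots,x_\ell\in\mathcal E$ successively, so that $e(x_i)$ is farther than $s$ from the span of every set of at most $K-1$ earlier vectors. This is possible because there are at most $2^\ell$ such spans, and each excludes probability at most $\omega(s)$. All the determinants in $f_2$ then exceed $s^K$ in absolute value. Hence $f_2\ge\tau s^K=2C_1\epsilon^\beta$ while $f_1\le\epsilon$, contradicting Step 3.

Since $h$ is bounded, the claim, Markov's inequality and (S5) give
$$E\int h\,dP_X\le\tau+C\{\omega(s)+\delta_n/\epsilon\}.$$
Take $\epsilon=\delta_n^{1/2}$ and $\tau=\delta_n^{\beta/4}$. This proves the bounds for $\hat\theta$ and $\hat m$, with $\kappa=\beta/(4K)$.

Finally, given the other folds, $\mathbb P_4[U_g\{\hat m_g(X)-\mu_g(z)\}]$ has mean $\int e_g(\hat m_g-m_g)\,dP_X$ and variance $O(1/n)$. The event $\mathbb P_4U_g<E\{e_g(X)\}/2$ has probability $O(1/n)$, and the estimator is bounded. The bound for $\hat\mu_g^{\rm MD}(z)$ follows. ∎

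## S5 Proof of Theorem 4

*Step 1: nonsingularity.* Suppose $\mathcal I\dot\theta=0$. Then $\Pi B\dot\theta=0$ almost surely. So for almost every $x$, some $\dot m$ solves $A\dot m+B\dot\theta=0$. With $\dot\phi_g=\sum_{k=2}^M\dot\theta_{gk}t^k/k!$, this equation is
$$\sum_ge_g\exp(tm_g)\{\dot\phi_g(t)+t\dot m_g\phi_g(t)\}\equiv0\pmod{t^{M+1}}.$$

Decompose its semialgebraic set of solutions $(e,m,\dot m)$ into finitely many cells. By Condition L and Assumption 4(i), some cell has $e$-coordinates spanning $\mathbb R^K$ and has no constant difference $m_g-m_h$. Choose an analytic curve in that cell through finitely many points that witness both properties. On this curve, the classes in Lemma 3 are the individual strata.

If $\dot m_g$ is constant along the curve, treat stratum $g$ as one term. Otherwise treat it as two terms, with independent functions $e_g$ and $e_g\dot m_g$ and series $\dot\phi_g$ and $t\phi_g$. Lemma 3 excludes the second case, because $t\phi_g\not\equiv0\pmod{t^2}$.

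The last assertion of Lemma 3 then gives $\dot\phi_g+t\dot m_g\phi_g\equiv0\pmod{t^{M+1}}$. The coefficient of $t$ gives $\dot m_g=0$, and hence $\dot\theta=0$.

*Step 2: rates for the initial estimates.* Assumption 4(ii) gives
$$|\hat m(x)-m(x)|\le C\{d(x)+|\hat\theta-\theta|\}. \tag{S6}$$
Since $d$ is bounded, Taylor's theorem and (S6) yield
$$|A(\hat m-m)+B(\hat\theta-\theta)|\le C\{d+|\hat\theta-\theta|^2\}.$$
Apply $\Pi$ and integrate over $x$. By Step 1, $v\mapsto E|\Pi Bv|$ is a norm, so
$$|\hat\theta-\theta|\le C\Big\{\int d\,dP_X+|\hat\theta-\theta|^2\Big\}.$$
Theorem 3 gives consistency of $\hat\theta$, and (S5) then gives $|\hat\theta-\theta|=O_p(\delta_n)$.

By (S4) and the Lipschitz property of $\mathcal L$, we have $d\le C(|\hat\eta-\eta|+|\hat\theta-\theta|)$. Thus (S6) gives $\|\hat m-m\|_2=O_p(\delta_n)$.

With the eigenvalue floor, $a_0$, $\Pi$ and $B$ are bounded Lipschitz functions of $(\theta,e,m)$. The averages over the third fold therefore have error $O_p(\delta_n)$. Since $\mathcal I$ is nonsingular,
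$$\|\hat a-a\|_2=O_p(\delta_n),\qquad \|\hat a\|_\infty=O_p(1).$$

*Step 3: the expansion.* Because $T$ is linear in its second argument,
$$E\big[W-T\{\hat\theta,U,\hat m(X)\}\mid X\big]=T(\theta,e,m)-T(\hat\theta,e,\hat m),$$
where the first three folds are held fixed. In particular, $E\xi_g=E\{e_g(X)m_g(X)\}$. By construction, $A^\top a=e_g\mathbf 1_g$ and $E(B^\top a)=0$. Taylor's theorem shows that the conditional mean of $\hat\xi_g-\xi_g$ is
$$-\int(\hat a-a)^\top\{A(\hat m-m)+B(\hat\theta-\theta)\}\,dP_X+O_p(\delta_n^2).$$
By Step 2, this is $O_p(\delta_n^2)=o_p(n^{-1/2})$.

Step 2 and Assumption 4(iii) also give $E\xi_g^2<\infty$ and $\|\hat\xi_g-\xi_g\|_2=o_p(1)$. Conditional Chebyshev inequalities on the four evaluation folds yield
$$\mathbb P_n\hat\xi_g=\mathbb P_n\xi_g+o_p(n^{-1/2}).$$
Subtracting $\mu_g(z)\mathbb P_nU_g$ and dividing by $\mathbb P_nU_g$ proves the expansion. The same $L^2$ convergence gives consistency of the sample variance. ∎

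## S6 Proof of Theorem 5

Take two models with the same observed law, and fix an arm $z$. As in Section S2, Lemma 2 gives nonzero finitely supported arrays such that, for almost every $x$,
$$\sum_{g\in\mathcal G_z}e_g(x)\gamma_g(x)\nu_g=\sum_{h\in\mathcal G'_z}e'_h(x)\gamma'_h(x)\nu'_h. \tag{S7}$$

Suppose the supports of two left-hand terms $g\ne\tilde g$ meet each other, or both meet the support of one right-hand term. Then $\gamma_g(x)^{-1}\gamma_{\tilde g}(x)$ belongs to a finite set determined by the supports of the arrays. This group element has the coordinates displayed in Assumption 5, so the event has probability zero. The same holds with the two sides exchanged.

For almost every $x$, the terms on each side of (S7) therefore have disjoint supports, and each term meets at most one term on the other side. The two sums are equal, so the terms are equal in pairs. For each pair, injectivity of $\iota$ gives
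$$e_g(x)\gamma_g(x)F_g=e'_h(x)\gamma'_h(x)F'_h.$$
Taking total masses gives $e_g(x)=e'_h(x)$, and so the two conditional outcome laws also agree.

It remains to match the labels. We have shown that the set $E_z(x)=\{e_g(x):g\in\mathcal G_z\}$ is the same in both models, for every $z$. Since the weights are distinct, $e_g(x)\in E_z(x)$ exactly when stratum $g$ survives under $z$. The same is true in the second model. Thus $e_g(x)=e'_h(x)$ forces $g$ and $h$ to survive under the same arms, that is, $g=h$. The score of the stratum that never survives is one minus the sum of the others. ∎

## References

Aragam, B. and Yang, R. (2023). Uniform consistency in nonparametric mixture models. *Annals of Statistics* 51.

Bartholdi, L. (2019). Amenability of groups is characterized by Myhill's theorem, with an appendix by D. Kielak. *Journal of the European Mathematical Society* 21.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.

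Brownawell, W. D. and Masser, D. W. (1986). Vanishing sums in function fields. *Mathematical Proceedings of the Cambridge Philosophical Society* 100.

Chen, X., Harhay, M. O. and Li, F. (2026). Beyond principal ignorability: sharp sensitivity bounds for principal stratification. arXiv:2606.01669.

Chen, X., Harhay, M. O., Tong, G. and Li, F. (2024). A Bayesian machine learning approach for estimating heterogeneous survivor causal effects. *Annals of Applied Statistics* 18.

Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

Ding, P., Geng, Z., Yan, W. and Zhou, X.-H. (2011). Identifiability and estimation of causal effects by principal stratification with outcomes truncated by death. *Journal of the American Statistical Association* 106.

Ding, P. and Lu, J. (2017). Principal stratification analysis using principal scores. *Journal of the Royal Statistical Society B* 79.

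Elliott, M. R., Joffe, M. M. and Chen, Z. (2006). A potential outcomes approach to developmental toxicity analyses. *Biometrics* 62.

Feller, A., Greif, E., Ho, N., Miratrix, L. and Pillai, N. (2019). Weak separation in mixture models and implications for principal stratification. arXiv:1602.06595.

Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. *Biometrics* 58.

Goodearl, K. R. and Warfield, R. B. (2004). *An Introduction to Noncommutative Noetherian Rings*, 2nd ed. Cambridge University Press.

Henry, M., Kitamura, Y. and Salanié, B. (2014). Partial identification of finite mixtures in econometric models. *Quantitative Economics* 5.

Jiang, Z., Yang, S. and Ding, P. (2022). Multiply robust estimation of causal effects under principal ignorability. *Journal of the Royal Statistical Society B* 84.

Kitamura, Y. and Laage, L. (2018). Nonparametric analysis of finite mixtures. arXiv:1811.02727.

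Linnell, P. A. (1999). Von Neumann algebras and linear independence of translates. *Proceedings of the American Mathematical Society* 127.

Linnell, P. A., Puls, M. J. and Roman, A. (2017). Linear dependency of translations and square integrable representations. arXiv:1509.00493.

Luo, S., Li, W. and He, Y. (2023). Causal inference with outcomes truncated by death in multiarm studies. *Biometrics* 79.

Ma, Y., Wang, S., Xu, L. and Yao, W. (2021). Semiparametric mixture regression with unspecified error distributions. *TEST* 30.

Park, S., Lu, W. and Yang, S. (2026). Sharp sensitivity bounds and maximin policy learning under violations of principal ignorability. arXiv:2611.33585.

Tong, J., Cheng, C., Tong, G., Harhay, M. O. and Li, F. (2024). Doubly robust estimation and sensitivity analysis with outcomes truncated by death in multi-arm clinical trials. arXiv:2410.07483.

van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. *Duke Mathematical Journal* 84.

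van der Vaart, A. W. (2000). *Asymptotic Statistics*. Cambridge University Press.

Wang, L., Zhou, X.-H. and Richardson, T. S. (2017). Identification and estimation of causal effects with outcomes truncated by death. *Biometrika* 104.

Zhang, J. L. and Rubin, D. B. (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by "death". *Journal of Educational and Behavioral Statistics* 28.

Zhang, J. L., Rubin, D. B. and Mealli, F. (2009). Likelihood-based analysis of causal effects of job-training programs using principal stratification. *Journal of the American Statistical Association* 104.
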